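# Sharp Return–Risk Guarantees of a Cardinality-Return Soft Independent Set Approach for Financial Portfolio Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cardinality-return weighted maximum independent set (CR-WMIS) model of Takahashi et al. selects stocks with an Ising machine and is supported by a backtest. We show that its return-to-risk ratio can be only $O(N^{-1/4})$ times the long-only optimum for $N$ stocks, even when its parameters are chosen in hindsight. We propose a replacement, the cardinality-return soft independent set (CR-SIS) model, which also uses one bit per stock and needs neither a correlation threshold nor a penalty coefficient. In every market with nonnegative correlations, its ground state attains at least $4/5$ of the long-only optimum, and every local minimum attains at least $2/3$. Both constants are sharp. No method that weights each selected stock by its own mean and volatility can guarantee more than $4/5$. With two and three bits per stock, the guarantee exceeds $0.935$ and $0.974$. We also obtain an asymptotically sharp guarantee for equal and inverse-volatility weights, and bounds under negative correlations and estimation errors. All results are analytical, and no backtest is reported.

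**Keywords:** Ising machine, Market graph, Portfolio optimization, Approximation guarantee

## 1. Introduction

The mean-variance theory of Markowitz [1] assigns a continuous weight to each stock. A simpler practice is to select a set of stocks and then allocate capital by a fixed rule. Selection needs only one binary variable per stock, so it suits Ising machines, which minimize quadratic unconstrained binary optimization (QUBO) functions.

A prominent selection method uses the market graph, in which strongly correlated stocks are adjacent [2]. Kalyagin et al. compared its independent sets with Markowitz portfolios [3], and Marzec studied the weighted maximum independent set (WMIS) problem [4]. Hidaka et al. backtested maximum independent set (MIS) portfolios in a market of more than 1,700 stocks [5]. Takahashi et al. combined the two objectives in the CR-WMIS model and reported better return and risk than MIS, WMIS, and the S&P 500 over five years [6]. MIS selection has since been run on trapped-ion hardware [7].

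A second line of work writes the mean-variance objective directly as a QUBO [8]. Sakuler et al. analyzed the error of binary expansions of the weights [9], and Catalano et al. studied convergence to the continuous solution as the budget grows [10]. Khodaei recently compared weight encodings with selection encodings [11]. To our knowledge, neither line of work guarantees a fraction of the continuous optimum that is independent of the number of stocks and of the conditioning of the covariance matrix.

This study gives such a guarantee and determines the best possible constant. Our model is a binary mean-variance QUBO. The new elements are the calibration of its position sizes and the resulting sharp bounds, which are collected in Table I.

**Table I.** Worst-case fraction of the optimal long-only return-to-risk ratio, over markets with nonnegative correlations. The spread $K$ is defined in Section 5.4.

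| Method | Bits per stock | Worst-case fraction |
|---|---|---|
| MIS, WMIS, CR-WMIS, fixed threshold | 1 | $O(N^{-1/2})$ |
| The same, tuned in hindsight | 1 | $O(N^{-1/4})$ |
| Theorem 4, with the allocation rules of [6] | 1 | at least $\sqrt{2/(4+\ln K)}$ |
| CR-SIS, any local minimum | 1 | exactly $2/3$ |
| CR-SIS, ground state | 1 | exactly $4/5$ (optimal) |
| CR-SIS, ground state | 2, 3, 4 | at least $0.935$, $0.974$, $0.989$ |

Section 2 recalls the existing models, Section 3 defines ours, and Section 4 states the assumptions. Section 5 contains the theorems. Section 6 explains the improvement and treats imperfect inputs, and Section 7 concludes.

## 2. Preliminary

Section 2.1 recalls the model to be improved, Section 2.2 the benchmark, and Section 2.3 the kinds of solution that a solver may return.

### 2.1 MIS, WMIS, and CR-WMIS Models

Stock $i$ has expected one-period return $r_i$ and volatility $\sigma_i>0$. The correlation matrix is $C$, and $\Sigma_{ij}=\sigma_i\sigma_jC_{ij}$. For a threshold $\theta$, set $f_{ij}=1$ if $i\ne j$ and $C_{ij}\ge\theta$, and $f_{ij}=0$ otherwise. The model of [6] is

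$$
H_{\rm CR\text{-}WMIS}=A\sum_{i<j}f_{ij}x_ix_j-\sum_i m_ix_i,\qquad m_i=B+\mu_{\rm R}r_i, \tag{1}
$$

with $x_i\in\{0,1\}$. We take $A>\max_i|m_i|$, so that the ground states are maximum-weight independent sets. MIS and WMIS are the cases $\mu_{\rm R}=0$ and $B=0$. The selected stocks receive equal weights (EW) or inverse-volatility weights (IVW).

### 2.2 Mean Variance Model

A portfolio is a vector $w\ge0$ with $\sum_iw_i=1$, and its volatility is $\sigma(w)=\sqrt{w^{\rm T}\Sigma w}$. For $B\in\mathbb R$ and $\mu_{\rm R}\ge0$, define the score

$$
S(w)=\frac{m^{\rm T}w}{\sigma(w)}=\frac{B+\mu_{\rm R}r^{\rm T}w}{\sigma(w)},\qquad S_*=\max_wS(w). \tag{2}
$$

This is Roy's safety-first ratio [12], up to scale. It is the Sharpe ratio when $\mu_{\rm R}=1$ and $-B$ is the risk-free rate. It is the inverse volatility when $\mu_{\rm R}=0$ and $B=1$.

These scores cover the efficient frontier. Suppose that $w^*$ maximizes $\lambda r^{\rm T}w-(1-\lambda)\sigma(w)^2$, with $0\le\lambda<1$ and $\sigma(w^*)>0$. The optimality conditions give a number $B$ such that $B+\lambda r_i\le2(1-\lambda)(\Sigma w^*)_i$, with equality where $w_i^*>0$. For $\mu_{\rm R}=\lambda$, the Cauchy–Schwarz inequality then gives $S(w)\le2(1-\lambda)\sigma(w^*)=S(w^*)$.

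### 2.3 Ground States and Local Minima

An Ising machine need not find a ground state. We call a state a *local minimum* if no single bit flip lowers its energy. Any solver output can be turned into a local minimum by greedy descent, so a guarantee for all local minima does not depend on the solver.

## 3. Method

Section 3.1 gives the QUBO formulation, Section 3.2 a rounding algorithm, and Section 3.3 the evaluation metrics.

### 3.1 QUBO Formulation

Put $s_i=m_i/\sigma_i$. A nonzero vector $y\ge0$ represents the portfolio $w_i\propto y_i/\sigma_i$, whose score is $S(y)=s^{\rm T}y/\sqrt{y^{\rm T}Cy}$. Define the utility

$$
U(y)=2s^{\rm T}y-y^{\rm T}Cy .
$$

If $s^{\rm T}y>0$, then $\max_{t\ge0}U(ty)=S(y)^2$. Hence, for $0<S_*<\infty$,

$$
\max_{y\ge0}U(y)=S_*^2,\qquad S(y)\ge\sqrt{U(y)}\quad\text{whenever }U(y)>0. \tag{3}
$$

The weights are normalized after optimization, so no budget penalty is needed.

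#### 3.1.1 Proposed Model: Cardinality-Return Soft Independent Set (CR-SIS)

We discard the stocks with $m_i\le0$ and minimize

$$
H_{\rm CR\text{-}SIS}=\frac12\sum_{i<j}C_{ij}s_is_jx_ix_j-\sum_is_i^2x_i . \tag{4}
$$

Capital is allocated as

$$
w_i\propto x_i\,m_i/\sigma_i^2 . \tag{5}
$$

These are reward-to-risk weights of the kind used by Kirby and Ostdiek [13]. Like EW and IVW, they involve no correlations. Direct expansion shows that $U(y)=-\frac{16}{25}H_{\rm CR\text{-}SIS}$ for $y_i=\frac25s_ix_i$.

#### 3.1.2 Extension to Several Bits

Define

$$
M_0=0,\qquad M_k=M_{k-1}+\bigl(1+\sqrt{M_{k-1}}\bigr)^2,\qquad \gamma_b=1-\frac1{M_{b+1}} .
$$

Thus $M_1=1$, $M_2=5$, and $M_3=11+2\sqrt5$. The first values of $\gamma_b$ are $4/5$, $0.935\ldots$, $0.974\ldots$, and $0.989\ldots$.

The $b$-bit CR-SIS model minimizes the QUBO function $-U(y)$, where

$$
y_i=s_i\sum_{k=1}^bc_kx_{ik},\qquad c_k=\frac{2(M_k-M_{k-1})}{M_{b+1}},\qquad x_{ik}\in\{0,1\}. \tag{6}
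$$

For $b=1$ we have $c_1=2/5$, which recovers Eqs. (4) and (5). Let $T$ be the set of subset sums of $c_1,\dots,c_b$, and let $t_{\max}=\max T$.

### 3.2 Rounding Algorithm

The following procedure converts any reference portfolio into a state of the model.

**Algorithm 1.** The input is a nonzero vector $\bar y\ge0$ with support $I$.

1. For $i\in I$, set $u_i=\bar y_i/(C\bar y)_i$ and $g_i=\min\{\gamma_bu_i,t_{\max}\}$. Set $g_i=0$ for $i\notin I$.
2. Visit the stocks in turn. If $g_i\notin T$, replace it by whichever of the two adjacent values $t\in T$ gives the larger value of $s_i(2t-t^2)-2t\sum_{j\ne i}C_{ij}s_jg_j$.
3. Return $y_i=s_ig_i$.

For fixed $b$, this takes $O(N^2)$ arithmetic operations. An optimal reference is obtained from the convex quadratic program in Eq. (3).

### 3.3 Evaluation Metrics

The *efficiency* of a portfolio is $S(w)/S_*$. Efficiency at least $\gamma>0$ has the following consequences.

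**Return.** If $S$ is the Sharpe ratio, the excess return per unit volatility is at least $\gamma$ times that of any long-only portfolio.

**Volatility.** If $\mu_{\rm R}=0$, the volatility is at most $1/\gamma$ times the long-only minimum.

**Tail risk.** Let $\mu_{\rm R}=1$, and let $R$ be the portfolio return. For any distribution with finite variance, Cantelli's inequality gives

$$
\Pr(R\le-B)\le\frac1{1+\gamma^2S_*^2}.
$$

This is within a factor $\gamma^{-2}$ of the best Cantelli bound among all long-only portfolios.

The conditional value at risk ${\rm CVaR}_q$ is the mean of the worst fraction $q$ of returns. It equals $\mathrm E[R\xi]$ for some $\xi$ with $0\le\xi\le1/q$ and $\mathrm E\xi=1$. By Cauchy–Schwarz, it is at least $r^{\rm T}w-\sigma(w)\sqrt{1/q-1}$. Hence ${\rm CVaR}_q\ge-B$ for every $q\ge1/(1+\gamma^2S_*^2)$.

## 4. Analytical Setup

This section specifies the markets covered by the guarantees and the markets used to prove sharpness.

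### 4.1 Admissible Markets

A market is *admissible* if $C_{ij}\ge0$ for all $i,j$ and some $m_i$ is positive. Positive dependence is a common modeling assumption for equities, and a stronger form of it is used in [14]. We assume no factor structure, no eigenvalue bound, and no particular return distribution. Negative correlations are treated in Section 6.2.

In an admissible market, deleting a stock with $m_i\le0$ from $y$ cannot lower $s^{\rm T}y$ or raise $y^{\rm T}Cy$. Discarding these stocks therefore leaves $S_*$ unchanged, and we assume $s_i>0$ for all $i$.

### 4.2 Test Markets

A market is *homogeneous* if all stocks have the same mean and volatility, and we then normalize $s_i=1$. In such a market, every rule that weights a stock by its own mean and volatility reduces to EW. CR-WMIS reduces to MIS for all $B,\mu_{\rm R}$ with $m_i>0$.

An *$(n,\rho)$-block* consists of $n$ stocks with pairwise correlation $\rho$ that are uncorrelated with all other stocks. The utility is concave, additive over blocks, and symmetric within each block. For a homogeneous market made of blocks, Eq. (3) therefore gives

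$$
S_*^2=\sum_{\rm blocks}\frac n{1+(n-1)\rho}. \tag{7}
$$

## 5. Results

Sections 5.1 and 5.2 prove the guarantees, and Section 5.3 proves their optimality. Section 5.4 treats EW and IVW, and Section 5.5 analyzes CR-WMIS. All markets in this section are admissible. We write $\Phi(t)=2t-t^2$.

### 5.1 Ground States

**Theorem 1.** *For every reference $\bar y$, Algorithm 1 returns $y$ with $U(y)\ge\gamma_b^2S(\bar y)^2$. Consequently, every ground state of the $b$-bit CR-SIS model has efficiency at least $\gamma_b$. In particular, every ground state of Eq. (4) has efficiency at least $4/5$.*

The proof uses a lemma that separates the stocks from one another. For $u\in(0,1]$ and a random variable $Y$ with mean $g$, put

$$
\psi(u,Y)=2g-\frac{g^2}u-\operatorname{Var}Y .
$$

For a constant $Y=t$, this equals $u\,\Phi(t/u)$.

**Lemma 1.** *Let $\bar y\ge0$ have nonempty support $I$, and put $u_i=\bar y_i/(C\bar y)_i\in(0,1]$ for $i\in I$.*

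*(a) We have $\sum_{i\in I}s_i^2u_i\ge S(\bar y)^2$.*

*(b) Every vector $v$ supported on $I$ satisfies $v^{\rm T}Cv\le\sum_{i\in I}v_i^2/u_i$.*

*(c) Let $Y_i$, $i\in I$, be independent random variables with at most two values each. Put $y_i=s_iY_i$ on $I$ and $y_i=0$ elsewhere. Then*

$$
\mathrm E\,U(y)\ge\sum_{i\in I}s_i^2\,\psi(u_i,Y_i),
$$

*and an outcome with $U(y)\ge \mathrm E\,U(y)$ can be found in $O(N^2)$ operations.*

Part (b) is the diagonal majorization used by Lee and Seung [15]. The last step of (c) is the method of conditional expectations [16].

*Proof.* (a) Since $\sum_i\bar y_i^2/u_i=\bar y^{\rm T}C\bar y$, Cauchy–Schwarz gives $(s^{\rm T}\bar y)^2\le\bigl(\sum_is_i^2u_i\bigr)\,\bar y^{\rm T}C\bar y$.

(b) Multiply $2v_iv_j\le v_i^2\bar y_j/\bar y_i+v_j^2\bar y_i/\bar y_j$ by $C_{ij}\ge0$ and sum over $i,j\in I$.

(c) With $v=\mathrm Ey$, independence gives $\mathrm E[y^{\rm T}Cy]=v^{\rm T}Cv+\sum_is_i^2\operatorname{Var}Y_i$. The inequality now follows from (b).

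To find the outcome, fix the variables one at a time. Let $g_j$ be the value of $Y_j$ if it is already fixed, and its mean otherwise. The expectation of $U$ conditional on $Y_i=t$ depends on $t$ only through $s_i^2\Phi(t)-2ts_i\sum_{j\ne i}C_{ij}s_jg_j$. Choosing the better value of $t$ takes $O(N)$ operations and does not lower the expectation. ∎

*Proof of Theorem 1.* Write $z=1/M_{b+1}$ and $\gamma=1-z$. We first establish two properties of $T$:

$$
(\sqrt{p'}-\sqrt p)^2\le2z\quad\text{for adjacent }p<p'\text{ in }T, \tag{8}
$$

$$
t_{\max}<1,\qquad\Phi(t_{\max})=\gamma^2. \tag{9}
$$

The partial sums are $P_k=c_1+\dots+c_k=2zM_k$, and $\sqrt{c_k}=\sqrt{P_{k-1}}+\sqrt{2z}$. Adding the $k$th bit appends to the previous subset sums a copy shifted by $c_k$. The new gap, from $P_{k-1}$ to $c_k$, satisfies Eq. (8) with equality. Shifting a gap to the right decreases $\sqrt{p'}-\sqrt p$. Thus Eq. (8) follows by induction.

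Next, $M_{b+1}=2M_b+2\sqrt{M_b}+1$ gives $1-t_{\max}=z(2\sqrt{M_b}+1)>0$. The square of this number is $z^2(2M_{b+1}-1)=2z-z^2$, which proves Eq. (9).

We now show that for each $u\in(0,1]$ there is a $T$-valued $Y$ with $\psi(u,Y)\ge\gamma^2u$.

If $\gamma u\le t_{\max}$, let $Y$ have mean $g=\gamma u$ and take adjacent values $p\le g\le p'$. By Eq. (8),

$$
\operatorname{Var}Y=(g-p)(p'-g)=(\sqrt{p'}-\sqrt p)^2g-\bigl(g-\sqrt{pp'}\bigr)^2\le2zg .
$$

Hence $\psi\ge2\gamma g-g^2/u=\gamma^2u$.

If $\gamma u>t_{\max}$, let $Y=t_{\max}$. Then $t_{\max}\le t_{\max}/u<1$. Since $\Phi$ increases on $[0,1]$, Eq. (9) gives $\psi=u\,\Phi(t_{\max}/u)\ge\gamma^2u$.

Algorithm 1 is the procedure of Lemma 1(c) applied to these variables. Therefore

$$
U(y)\ge\gamma^2\sum_is_i^2u_i\ge\gamma^2S(\bar y)^2 .
$$

Take $\bar y$ optimal. A ground state has utility at least $U(y)\ge\gamma^2S_*^2$, and Eq. (3) completes the proof. ∎

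The guarantee can thus be reached without finding a ground state. One convex program followed by Algorithm 1 is enough.

### 5.2 Local Minima

**Theorem 2.** *Every local minimum $x$ of Eq. (4) has efficiency at least $2/3$ and satisfies*

$$
S_*^2\le\sum_is_i^2x_i\le3S_*^2. \tag{10}
$$

*The constant $2/3$ is sharp for Eq. (4).*

*Proof.* Put $\eta_i=s_i^{-1}\sum_{j\ne i}C_{ij}s_jx_j\ge0$. Changing $x_i$ from $0$ to $1$ changes the energy by $s_i^2(\eta_i/2-1)$. At a local minimum, therefore,

$$
\eta_i\le2\ \text{ if }x_i=1,\qquad\eta_i\ge2\ \text{ if }x_i=0. \tag{11}
$$

In particular, $x\ne0$. Let $\bar y_i=s_ix_i$, and put

$$
\nu=\sum_is_i^2x_i,\qquad V=\bar y^{\rm T}C\bar y=\sum_is_i^2x_i(1+\eta_i)\le3\nu .
$$

The score of $x$ satisfies $S^2=\nu^2/V$.

Define $d_i=s_ix_i\max\{1/2,\,1-\eta_i/2\}$. Since $d\ge\bar y/2$, Eq. (11) gives $(Cd)_i\ge d_i+s_i\eta_i/2\ge s_i$ for every $i$. As $C$ is positive semidefinite, every $y\ge0$ satisfies

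$$
s^{\rm T}y\le d^{\rm T}Cy\le\sqrt{d^{\rm T}Cd}\,\sqrt{y^{\rm T}Cy}.
$$

Hence $S_*^2\le d^{\rm T}Cd$. Lemma 1(b), with $1/u_i=1+\eta_i$, now yields

$$
S_*^2\le\sum_is_i^2x_i\,\phi(\eta_i),\qquad\phi(\eta)=(1+\eta)\max\{1/2,\,1-\eta/2\}^2 .
$$

On $[0,1]$ we have $\phi=1-\eta^2(3-\eta)/4$, and on $[1,2]$ we have $\phi=(1+\eta)/4$. In both ranges, $\phi\le1$ and $\phi\le(5-\eta)/4$. The second bound, together with $(3\nu-V)^2\ge0$, gives

$$
S_*^2\le\frac{6\nu-V}4\le\frac{9\nu^2}{4V}=\frac94S^2 .
$$

The first bound gives $S_*^2\le\nu$. Finally, $V\le3\nu$ gives $\nu\le3S^2\le3S_*^2$.

For sharpness, take a homogeneous one-factor market, $C_{ij}=\beta_i\beta_j$ for $i\ne j$. Let three stocks have $\beta_i=1$ and $n$ stocks have $\beta_i=2/3$. Selecting the first three gives $\eta_i=2$ for all $i$, so this is a local minimum, and its score is $1$. Holding the other $n$ stocks shows that $S_*^2\ge n/(1+4(n-1)/9)$, which tends to $9/4$. ∎

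### 5.3 Optimality

**Theorem 3.** *(a) For every $\epsilon>0$ there is a homogeneous market in which every EW subset has efficiency below $4/5+\epsilon$. Hence no selection method, combined with any rule that weights a stock by its own mean and volatility, guarantees more than $4/5$.*

*(b) If the $c_k$ in Eq. (6) are replaced by any nonnegative constants, the infimum over markets of $\max_xU/S_*^2$ is at most $\gamma_b^2$.*

Part (b) says that Eq. (6) is an optimal encoding in terms of utility. For $b\ge2$ we do not claim that $\gamma_b$ is also optimal in terms of efficiency.

*Proof.* (a) Take $2n$ uncorrelated stocks and one $(n^2,\rho)$-block with $\rho=1/(3n)$. By Eq. (7), $S_*^2/n\to5$.

Consider a subset with $nj$ of the uncorrelated stocks and $nk$ stocks of the block, where $0\le j\le2$ and $k\ge0$. Its score satisfies

$$
S^2=\frac{n^2(j+k)^2}{nj+nk+\rho\, nk(nk-1)}\le\frac n{1-\rho}\cdot\frac{(j+k)^2}{j+k+k^2/3}.
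$$

The function $(j+k)^2-\frac{16}5(j+k+k^2/3)$ is convex in $j$. It equals $-16k/5-k^2/15$ at $j=0$ and $-(k-6)^2/15$ at $j=2$, so it is nonpositive on $[0,2]$. Hence $S^2\le16n/(5(1-\rho))$ for every subset, and $S^2/S_*^2\le16/25+o(1)$.

(b) See Appendix A. ∎

### 5.4 Equal and Inverse-Volatility Weights

We next keep the allocation rules of [6] and change only the selection. Consider a rule $w_i\propto a_ix_i$ with $a_i>0$, where $a_i=1$ for EW and $a_i=1/\sigma_i$ for IVW. Put

$$
\kappa_i=\frac{m_i}{\sigma_i^2a_i},\qquad K=\frac{\max_i\kappa_i}{\min_i\kappa_i}.
$$

**Theorem 4.** *From an optimal reference, $O(N^2)$ operations produce a list of at most $N+1$ subsets, one of which has efficiency at least $\sqrt{2/(4+\ln K)}$. Conversely, for both EW and IVW there are markets with arbitrarily large $K$ in which no subset has efficiency above $\sqrt{2/\ln K}$.*

For uncorrelated stocks, this is the familiar logarithmic loss in approximating a vector by an indicator vector. The theorem shows that nonnegative correlations change only the additive constant.

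*Proof.* Rescale $a$ so that $1\le\kappa_i\le K$. At scale $t>0$, a subset is represented by $y_i=t\sigma_ia_ix_i$, that is, by $Y_i=tx_i/\kappa_i$. Take $u_i$ from Lemma 1, and put $v_i=\kappa_iu_i\le K$ for $i\in I$. A stock selected with certainty has $\psi=u_i\Phi(t/v_i)$, and an omitted stock has $\psi=0$.

Use the following selections from $I$.

- For $t\in[2/3,2K]$, select the stocks with $v_i>t/2$.
- For $t=1/3$, select the stocks with $v_i\ge1/3$. Select each remaining stock independently with probability $5v_i/2$.

Let $\pi$ be the measure with an atom of mass $36/25$ at $1/3$ and density $1/(2t)$ on $[2/3,2K]$. Its total mass is $\frac{36}{25}+\frac12\ln(3K)<2+\frac12\ln K$. We claim that $\int\psi(u_i,Y_i)\,d\pi(t)\ge u_i$ for each $i\in I$.

If $v_i\ge1/3$, the continuous part contributes

$$
u_i\int_{2/3}^{2v_i}\Phi(t/v_i)\,\frac{dt}{2t}=u_i\left[1-\Phi\!\left(\frac1{3v_i}\right)\right].
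$$

The atom contributes at least $u_i\Phi(1/(3v_i))$, so the claim holds.

If $v_i<1/3$, only the atom contributes. There $g=5u_i/6$ and $\operatorname{Var}Y_i\le g/3$. Hence $\psi\ge5g/3-g^2/u_i=25u_i/36$, and the claim holds again.

By Lemma 1, some $t$ therefore has $\mathrm E\,U\ge S_*^2/(2+\frac12\ln K)$. The subsets for $t\ge2/3$ are nested, so at most $N$ distinct ones are nonempty. Lemma 1(c) supplies one subset for $t=1/3$. Equation (3) gives the stated efficiency.

For the converse, take uncorrelated stocks with $\sigma_i=1$ and $m_i=i^{-1/2}$. Then $K=\sqrt N$ and $S_*^2=\sum_i1/i\ge2\ln K$. A subset of size $k$ has score at most $k^{-1/2}\sum_{i\le k}i^{-1/2}\le2$. ∎

One may add the CR-WMIS solution to this list and choose the entry with the highest score. The result keeps the guarantee and never scores below CR-WMIS.

### 5.5 Comparison with CR-WMIS

**Theorem 5.** *Consider ground states of Eq. (1) in homogeneous markets, with EW or IVW and any $B,\mu_{\rm R}$ for which $m_i>0$.*

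*(a) For each $\theta\in(0,1]$ and each even $N$, there is a market in which the efficiency is at most $4/\sqrt{\theta N}$.*

*(b) For each $N=2n^2$, there is one market in which the efficiency is below $3.4N^{-1/4}$ for every $\theta$.*

*(c) In every homogeneous market, some $\theta$ gives efficiency at least $(4N)^{-1/4}$. Thus the exponent in (b) is exact.*

*Proof.* (a) Take $N/2$ uncorrelated stocks and an $(N/2,\theta/2)$-block. The graph has no edges, so all stocks are selected. Then $S^2\le N^2/\bigl(\frac\theta2\cdot\frac{N^2}4\bigr)=8/\theta$, whereas $S_*^2\ge N/2$.

(b) Take one $(n^2,1/n)$-block and $n$ blocks of type $(n,1/n)$. Equation (7) gives $S_*^2\ge n^2/2$.

If $\theta\le1/n$, at most one stock per block is selected, so $S^2\le n+1$. If $\theta>1/n$, all stocks are selected. The entries of $C$ within the large block sum to at least $n^3$, so $S^2\le4n^4/n^3=4n$. In both cases the efficiency is at most $\sqrt{8/n}<3.4N^{-1/4}$.

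(c) Here $1\le S_*\le\sqrt N$. Set $\theta=1/S_*$, and let $\alpha$ be the independence number of the market graph. The Motzkin–Straus theorem [17] states that

$$
\frac1\alpha=\min_p\sum_{i,j}(\delta_{ij}+f_{ij})p_ip_j ,
$$

where $p$ ranges over probability vectors. We have $\delta_{ij}+f_{ij}\le C_{ij}/\theta$ and $\min_pp^{\rm T}Cp=S_*^{-2}$. Hence $1/\alpha\le1/S_*$.

A maximum independent set therefore has $S^{-2}\le\theta+1/\alpha\le2/S_*$. This gives $S^2/S_*^2\ge1/(2S_*)\ge1/(2\sqrt N)$. ∎

As an example, take the threshold $\theta=0.23$ of [6], with 250 uncorrelated stocks and a $(250,0.2)$-block. Then $S_*^2\approx254.9$. CR-WMIS holds all 500 stocks and has $S^2=500^2/12950$, so its efficiency is below $0.28$. By Eq. (11), every local minimum of CR-SIS holds the 250 uncorrelated stocks and 10 or 11 others. It has $S^2\ge261^2/283$, so its efficiency exceeds $0.97$. The expected returns are equal, and the volatility is smaller by a factor of more than $3.5$.

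## 6. Discussion

Section 6.1 interprets the difference between the two models. Section 6.2 examines what remains true when the inputs are imperfect.

### 6.1 Mechanism of Performance Improvement

An independent set limits the largest correlation between a stock and the other holdings. Portfolio variance depends on the sum of these correlations. Many correlations just below $\theta$ can therefore accumulate, and rewarding cardinality encourages this. CR-SIS limits the weighted sum directly, through Eq. (11). That condition resembles the cutoff rule of Elton, Gruber, and Padberg [18], but it needs no single-index structure.

The analysis also gives a precise form to the principle in [6] that more holdings mean better diversification. In a homogeneous market, $S_*^2$ is the number of uncorrelated stocks that would give the minimum variance. It is an effective portfolio size in the sense of [19]. By Eq. (10), every local minimum of CR-SIS holds between $S_*^2$ and $3S_*^2$ stocks, so its cardinality tracks the diversification that is actually available.

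### 6.2 Analysis of Input Sensitivity

**Negative correlations.** Let $C^+$ and $\Sigma^+$ be obtained by replacing negative entries with zero. Lemma 1 and Theorem 1 do not use positive semidefiniteness, so they apply to $C^+$. For long-only portfolios, this replacement can only overstate the variance.

Let $\bar w$ be any portfolio with a finite positive score. Delete the stocks with $m_i\le0$ and run Algorithm 1 with $C^+$. The output $w$ satisfies

$$
S(w)\ge\gamma_b\,S(\bar w)\sqrt{\frac{\bar w^{\rm T}\Sigma\bar w}{\bar w^{\rm T}\Sigma^+\bar w}} .
$$

The same bound holds for every ground state of the model built from $C^+$. The additional loss is small when negative covariances contribute little to the variance of $\bar w$.

Some loss is unavoidable. Let $G$ be the Gram matrix of $(1,0)$, $(0,1)$, and $(-3/5,-4/5)$, and take a homogeneous market with $C_{ij}=(1-\epsilon)G_{ij}$ for $i\ne j$. As $\epsilon\to0$, the variance for the weights $3:4:5$ tends to zero. The variance of every EW subset stays bounded away from zero.

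**Estimation errors.** We use pessimistic inputs, as in robust asset allocation [20], with entrywise error bounds, as in [21]. Let $w^*$ be optimal for the true market, and put $D=\sum_i\sigma_iw_i^*/\sigma(w^*)$.

**Proposition 1.** *Let the true market be admissible. Suppose that a vector $\tilde m$ and a positive semidefinite matrix $\tilde\Sigma$ satisfy*

$$
m_i-\epsilon_1\sigma_i\le\tilde m_i\le m_i,\qquad\Sigma_{ij}\le\tilde\Sigma_{ij}\le\Sigma_{ij}+\epsilon_2\sigma_i\sigma_j, \tag{12}
$$

*with $\epsilon_1D<S_*$. If $w$ has efficiency at least $\gamma>0$ for the inputs $(\tilde m,\tilde\Sigma)$, then its true score satisfies*

$$
S(w)\ge\gamma\,\frac{S_*-\epsilon_1D}{\sqrt{1+\epsilon_2D^2}} .
$$

*Proof.* Let $\tilde S$ be the score computed from the inputs. Equation (12) gives $\tilde m^{\rm T}w^*\ge(S_*-\epsilon_1D)\sigma(w^*)$ and $w^{*{\rm T}}\tilde\Sigma w^*\le(1+\epsilon_2D^2)\sigma(w^*)^2$. It also gives $S\ge\tilde S$ wherever $\tilde S>0$. Hence $S(w)\ge\tilde S(w)\ge\gamma\tilde S(w^*)$, and the bound follows. ∎

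These inputs form an admissible market, so Theorems 1, 2, and 4 supply $\gamma$. Appendix B constructs them from $n$ independent observations with bounded kurtosis, with errors of order $\sqrt{(\ln N)/n}$. The constants there are conservative, so the result is informative only for long samples.

## 7. Conclusion

We have replaced CR-WMIS by a QUBO with the same number of variables and two fewer parameters. In markets with nonnegative correlations, the worst-case efficiency rises from a quantity that vanishes as $N$ grows to $4/5$. This is the largest value possible when each selected stock is weighted by its own mean and volatility. Every local minimum attains $2/3$, and additional bits bring the ground-state guarantee arbitrarily close to one.

These are single-period results without transaction costs. They do not imply that Eq. (4) outperforms CR-WMIS in every market, or on the 2019–2024 data of [6]. A backtest, guarantees for turnover and drawdown, and an analysis of serially dependent data are left for future work.

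## References

1. H. Markowitz, J. Finance **7**, 77 (1952).
2. V. Boginski, S. Butenko, and P. M. Pardalos, Comput. Stat. Data Anal. **48**, 431 (2005).
3. V. Kalyagin, A. Koldanov, P. Koldanov, and V. Zamaraev, in *Optimization in Science and Engineering* (Springer, 2014).
4. M. Marzec, in *Handbook of High-Frequency Trading and Modeling in Finance* (Wiley, 2016).
5. R. Hidaka, Y. Hamakawa, J. Nakayama, and K. Tatsumura, arXiv:2308.04769.
6. K. Takahashi, T. Abe, Y. Nakamura, R. Hidaka, S. Kikuchi, and S. Tanaka, arXiv:2510.23310.
7. R. Yalovetzky et al., arXiv:2607.01037.
8. D. Venturelli and A. Kondratyev, Quantum Mach. Intell. **1**, 17 (2019).
9. W. Sakuler et al., Quantum Mach. Intell. **7**, 43 (2025).
10. F. Catalano, L. Nasello, and D. Guterding, arXiv:2404.02582.
11. A. Khodaei, arXiv:2612.25382.
12. A. D. Roy, Econometrica **20**, 431 (1952).
13. C. Kirby and B. Ostdiek, J. Financ. Quant. Anal. **47**, 437 (2012).
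14. R. Agrawal, U. Roy, and C. Uhler, J. Financ. Econometrics **20**, 367 (2022).
15. D. D. Lee and H. S. Seung, Adv. Neural Inf. Process. Syst. **13**, 556 (2001).
16. P. Raghavan, J. Comput. Syst. Sci. **37**, 130 (1988).
17. T. S. Motzkin and E. G. Straus, Can. J. Math. **17**, 533 (1965).
18. E. J. Elton, M. J. Gruber, and M. W. Padberg, J. Finance **31**, 1341 (1976).
19. M. Medo, C. H. Yeung, and Y.-C. Zhang, arXiv:0805.3397.
20. R. H. Tütüncü and M. Koenig, Ann. Oper. Res. **132**, 157 (2004).
21. J. Fan, J. Zhang, and K. Yu, arXiv:0812.2604.
22. G. Lugosi and S. Mendelson, Found. Comput. Math. **19**, 1145 (2019).

## Appendix A: Optimality of the Encoding

We prove Theorem 3(b). Let $0\le c'_1\le\dots\le c'_b$ have the set of subset sums $T'$. Suppose that $\max_xU\ge(1-z)^2S_*^2$ in every admissible market, where $0<z<1$. It suffices to show that $z\ge1/M_{b+1}$.

**Reduction to one variable.** Fix $u\in(0,1]$. For large $n$, take a homogeneous $(n,\rho)$-block with $\rho=(1-u)/(u(n-1))$, so that $S_*^2=nu$. Given a state, let $Y$ be a uniformly random coordinate of $y$, with mean $g$. Since $\rho n\ge(1-u)/u$,

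$$
\frac Un=2g-(1-\rho)\mathrm EY^2-\rho ng^2\le\psi(u,Y)+\rho(\max T')^2 .
$$

Letting $n\to\infty$ gives

$$
\sup_Y\psi(u,Y)\ge(1-z)^2u, \tag{A1}
$$

where $Y$ ranges over $T'$-valued random variables.

**The upper end.** Put $\Delta=\sqrt{2z-z^2}<1$. Since $\psi(1,Y)=\mathrm E\,\Phi(Y)$, Eq. (A1) shows that $T'$ meets $[1-\Delta,1+\Delta]$. Let $t'$ be its smallest element in this interval.

**The gaps.** Let $p<p'\le t'$ be adjacent in $T'$. Then $p<1-\Delta$, so $e=1-(p+p')/2$ is positive. Every $T'$-valued $Y$ satisfies $(Y-p)(Y-p')\ge0$, so $\mathrm EY^2\ge(p+p')g-pp'$. For $0<u<1$, it follows that

$$
\psi(u,Y)\le pp'+2eg-\frac{1-u}u\,g^2\le pp'+\frac{e^2u}{1-u}.
$$

Together with Eq. (A1), this gives

$$
(1-z)^2\le\inf_{0<u<1}\left(\frac{pp'}u+\frac{e^2}{1-u}\right)=\bigl(\sqrt{pp'}+e\bigr)^2 .
$$

The positive number $\sqrt{pp'}+e$ equals $1-(\sqrt{p'}-\sqrt p)^2/2$. Hence $\sqrt{p'}\le\sqrt p+\sqrt{2z}$.

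**Counting bits.** Let $P_k=c'_1+\dots+c'_k$, and let $\ell$ be the first index with $P_\ell\ge1-\Delta$. For $k\le\ell$, either $c'_k\le P_{k-1}$, or $P_{k-1}$ and $c'_k$ are adjacent in $T'$ with $c'_k\le t'$. In both cases,

$$
c'_k\le\bigl(\sqrt{P_{k-1}}+\sqrt{2z}\bigr)^2 .
$$

Induction gives $P_k\le2zM_k$ for $k\le\ell$. Therefore

$$
2zM_b+\sqrt{2z-z^2}\ge1 .
$$

The left side is strictly increasing on $(0,1)$. By the calculation that proved Eq. (9), it equals $1$ at $z=1/M_{b+1}$. Hence $z\ge1/M_{b+1}$. ∎

## Appendix B: Inputs from Heavy-Tailed Data

Suppose that the observed return vectors are independent and identically distributed, with $\mathrm E(R_i-r_i)^4\le\chi\sigma_i^4$ for a known $\chi\ge3$. Fix $\delta\in(0,1)$, and put $k=\lceil8\ln(2N^2/\delta)\rceil$. Let the sample size be $n=2k\ell$ with $\ell$ an integer, and assume that $\epsilon=\sqrt{8\chi k/n}\le1/3$.

We use the median-of-means bound [22, Theorem 2]. Consider $k$ independent averages, each of $\ell$ independent copies of a variable with standard deviation $\tau$. Their median differs from the mean by more than $2\tau/\sqrt\ell$ with probability at most $e^{-k/8}$.

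Pair the observations and form $Z=(R-R')/\sqrt2$. Then $\mathrm E[Z_iZ_j]=\Sigma_{ij}$ and $\mathrm EZ_i^4\le(\chi+3)\sigma_i^4/2\le\chi\sigma_i^4$. Hence $\operatorname{Var}(Z_iZ_j)\le\chi\sigma_i^2\sigma_j^2$.

Apply the bound to each $R_i$ and to each $Z_iZ_j$ with $i\le j$, which makes at most $2N^2$ variables. With probability at least $1-\delta$, all the estimates satisfy

$$
|\hat r_i-r_i|\le\epsilon\sigma_i,\qquad|\hat\Sigma_{ij}-\Sigma_{ij}|\le\epsilon\sigma_i\sigma_j .
$$

On this event, $\bar\sigma_i^2=\hat\Sigma_{ii}/(1-\epsilon)$ lies in $[\sigma_i^2,2\sigma_i^2]$. Set $\tilde m_i=B+\mu_{\rm R}(\hat r_i-\epsilon\bar\sigma_i)$, and choose any positive semidefinite $\tilde\Sigma$ with

$$
\hat\Sigma_{ij}+\epsilon\bar\sigma_i\bar\sigma_j\le\tilde\Sigma_{ij}\le\hat\Sigma_{ij}+3\epsilon\bar\sigma_i\bar\sigma_j .
$$

These convex constraints are feasible, because $\Sigma+2\epsilon\bar\sigma\bar\sigma^{\rm T}$ satisfies them. Equation (12) then holds with $\epsilon_1=3\mu_{\rm R}\epsilon$ and $\epsilon_2=7\epsilon$.
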